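\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mcal}{\mathcal M}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\title[A short proof of scattering for IBNLS]
{A short proof of energy scattering for inhomogeneous biharmonic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing equation
\[
i\partial_t u-\Delta^2u+\mu\Delta u+|x|^{-b}|u|^\alpha u=0,\qquad u(0)=u_0\in H^2(\R^d),
\]
where $\mu\geq0$, $0<b<\min\{\frac d2,4\}$, and the power is mass-supercritical and energy-subcritical. Dinh and Keraani [arXiv:2211.11824] proved scattering below the ground state for $d\geq3$, assuming radial symmetry if $d=3$, or if $d=4$ and $b\leq1$. We give a shorter proof, which covers every $d\geq2$ and needs no symmetry. It uses a frequency cutoff, one average in time, and the invariance of the equation under time translations. The scattering argument never differentiates the nonlinearity.
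\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Fourth-order Schr\"odinger equations go back to the work of Karpman \cite{Karpman} and Karpman--Shagalov \cite{KS} on higher-order dispersion in Kerr media. This paper concerns the inhomogeneous model
\begin{equation}\label{IBNLS}
i\partial_tu-\Delta^2u+\mu\Delta u=-|x|^{-b}|u|^\alpha u,\qquad u(0)=u_0\in H^2(\R^d),
\end{equation}
under the standing assumptions
\begin{equation}\label{hyp}
d\geq1,\quad \mu\geq0,\quad 0<b<\min\Big\{\frac d2,4\Big\},\quad d\alpha>8-2b,\quad (d-4)\alpha<8-2b.
\end{equation}
The last two conditions place the critical Sobolev index $\frac d2-\frac{4-b}{\alpha}$ in $(0,2)$.

After work of Cho, Ozawa, and Wang \cite{COW} and of Guzm\'an and Pastor \cite{GP}, the local theory in the whole range \eqref{hyp} was obtained by Liu and Zhang \cite{LZ} (a rescaling reduces $\mu>0$ to their case $\mu=1$). Each $u_0\in H^2$ gives rise to a maximal solution $u\in C(I_{\max},H^2)$, unique in a Strichartz class, whose $H^2$-norm tends to infinity at any finite endpoint of $I_{\max}$. This solution conserves the mass and the energy
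\[
M(u)=\|u\|_{L^2}^2,\qquad
E_\mu(u)=\frac12\|\Delta u\|_{L^2}^2+\frac\mu2\|\nabla u\|_{L^2}^2-\frac{P(u)}{\alpha+2},
\qquad\text{where } P(u):=\int|x|^{-b}|u|^{\alpha+2}dx.
\]
Write $U(t):=e^{-it(\Delta^2-\mu\Delta)}$. A global solution \emph{scatters in $H^2$ in both directions} if there are $u_\pm\in H^2$ such that $\|u(t)-U(t)u_\pm\|_{H^2}\to0$ as $t\to\pm\infty$.

For $\mu=0$ and $d\geq5$, scattering below the ground state is due to Saanouni \cite{Saanouni} for radial data and to Campos and Guzm\'an \cite{CG} for general data. Dinh and Keraani \cite{DK} allowed $\mu\geq0$ and reached $d\geq3$, with radial data required if $d=3$, or if $d=4$ and $b\leq1$. These papers follow the virial--Morawetz method of Dodson and Murphy \cite{DM}, in which, as Murphy \cite{Murphy} observed, the decay of $|x|^{-b}$ can take the place of symmetry. Concentration-compactness has given non-radial results for neighboring problems: the second-order equation \cite{CFGM}, the energy-critical power \cite{GKX}, and part of the intercritical range for $b=0$ \cite{IKN}.

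We use the threshold of \cite{DK}. For $\omega>0$, set
\[
S_{\mu,\omega}(f):=E_\mu(f)+\frac\omega2M(f),\qquad
G_\mu(f):=2\|\Delta f\|_{L^2}^2+\mu\|\nabla f\|_{L^2}^2-\frac{d\alpha+2b}{2(\alpha+2)}P(f),
\]
and
\begin{align*}
m_{\mu,\omega}&:=\inf\{S_{\mu,\omega}(f): f\in H^2\setminus\{0\},\ G_\mu(f)=0\},\\
\Ac^+_{\mu,\omega}&:=\{f\in H^2: S_{\mu,\omega}(f)<m_{\mu,\omega},\ G_\mu(f)\geq0\}.
\end{align*}
The first theorem comes from \cite{DK}. We include a proof because the second depends on it.

\begin{theorem}[\bf Global existence and space-time estimate]\label{theo-gwp}
Assume \eqref{hyp}, and let $\omega>0$ and $u_0\in\Ac^+_{\mu,\omega}$. Then the solution of \eqref{IBNLS} is global and bounded in $H^2$. There is $C=C(u_0)$ such that, for every bounded interval $I$,
\begin{equation}\label{morawetz}
\int_IP(u(t))\,dt\leq C|I|^{\varrho},\qquad \varrho:=\frac1{1+\min\{2,b\}}<1.
\end{equation}
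\end{theorem}

\begin{theorem}[\bf Energy scattering]\label{theo-scat}
If moreover $d\geq2$, then the solution in Theorem \ref{theo-gwp} scatters in $H^2$ in both directions, and
\begin{equation}\label{global-P}
\int_\R P(u(t))\,dt<\infty.
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}[leftmargin=7mm]
\item[(1)] Theorem \ref{theo-scat} contains every case of the scattering theorem \cite[Theorem 1.2]{DK}. It also covers $d=2$, and non-radial data for $d=3$ and for $d=4$, $b\leq1$. These cases are listed as open in \cite{DK}, and we know of no earlier proof.
\item[(2)] Since $P(u(t))$ is bounded, \eqref{global-P} gives $\int_IP(u)\,dt\leq C|I|^{1/3}$ for $d\geq2$. This is the improved bound of \cite[Theorem 1.1]{DK} for radial data. It is stated there for $d\geq1$, but its proof uses a radial Sobolev inequality for $d\geq2$. For $d=1$ we claim neither this bound nor scattering.
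\end{itemize}
\end{remark}

We now explain the argument. All nonlinear terms are measured in the space $X=L^{\alpha+2}(|x|^{-b}dx)$ and its dual. Scattering follows once the free wave $U(t-T)u(T)$ is small in $X$ for all $t\geq T$, for one time $T$. Two observations do the work.

First, this wave is bounded in $H^2$, so its very low and very high frequencies are small in $X$ for free. At the remaining frequencies $U(t)$ decays like $|t|^{-d/2}$, rather than like the rate $|t|^{-d/4}$ that restricts the dimension in \cite{CG,DK}. Their contribution to Duhamel's formula is therefore controlled by
\[
J(T):=\int_0^T\frac{P(u(s))^{1/2}}{1+T-s}\,ds.
\]
By Fubini's theorem and \eqref{morawetz}, the mean of $J$ over $[0,\tau]$ tends to zero. This replaces the division into a distant and a recent past, the selection of a good time interval, and the separate estimates for $d\geq5$, $d=4$, and $d=3$ in \cite{DK}.

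Second, $u(\cdot+h)$ is also a solution. The $L^2$-estimate that proves scattering in $L^2$ thus controls $u(t+h)-u(t)$ as well, and this is enough to pass from $L^2$ to $H^2$. We need no endpoint Strichartz estimate, no gain of derivatives, and no fractional product or chain rule. The variational part also shortens: it is one inequality, proved by multiplying a function by a constant, and no minimizer has to be constructed.

Several ingredients are borrowed. The virial argument for \eqref{morawetz} is that of \cite{DM,Murphy,CG,DK}, and our use of a positive quadratic functional is standard in potential-well theory (see \cite{IMN}). The reduction to a small free wave goes back to Tao \cite{Tao}. Arora, Dodson, and Murphy \cite{ADM} first showed how a sublinear Morawetz bound compensates for a non-integrable dispersive rate. Our exponents and the Lorentz-space interpolation are taken from \cite{DK}, which follows \cite{AT}; see \cite{CW} for non-admissible estimates and \cite{KLS} for weighted Strichartz spaces. The frequency-localized decay appears in \cite{Pausader}, and is used in \cite{DK} to gain derivatives. Trading space derivatives for time derivatives or differences is an idea from the local theory, due to Kato \cite{Kato} and Pecher \cite{Pecher} and applied to \eqref{IBNLS} in \cite{LZ}.

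Apart from textbook harmonic analysis, we quote three facts: the local theory above, the dispersive estimate \eqref{BKS}, and the virial identity \eqref{virial}. No result of \cite{DK} is assumed.

Section \ref{S2} contains the linear estimates, and Section \ref{S3} the nonlinear estimate and the scattering condition. The variational inequality is in Section \ref{S4}. Both theorems are proved in Section \ref{S5}.

\section{Preliminary}\label{S2}

\subsection{The weighted space}
Put
\[
p:=\alpha+2,\qquad \sigma:=\frac{d\alpha+2b}{4p},\qquad \theta:=\frac{4\sigma}{d},\qquad q:=\frac2\sigma,\qquad k:=\frac{\alpha}{1-\sigma}.
\]
The conditions on $\alpha$ in \eqref{hyp} say exactly that $\frac2p<\sigma<1$, and $b<d$ gives $0<\theta<1$. Consequently
\begin{equation}\label{expo}
2<q<p<k<\infty,\qquad \frac1{q'}=\frac1q+\frac\alpha k,\qquad \frac\alpha k=1-\sigma.
\end{equation}
The space $X$ and its dual for the $L^2$-pairing have the norms
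\[
\|f\|_X=\||x|^{-b/p}f\|_{L^p}=P(f)^{1/p},\qquad \|g\|_{X^*}=\||x|^{b/p}g\|_{L^{p'}}.
\]
Ben-Artzi, Koch, and Saut \cite{BKS} proved that, for $\mu\geq0$,
\begin{equation}\label{BKS}
\|U(t)f\|_{L^\infty}\lesssim|t|^{-d/4}\|f\|_{L^1},\qquad t\neq0.
\end{equation}

\begin{lemma}[\bf Weighted inequalities]\label{lem-weight}
We have
\begin{align}
\|f\|_X&\lesssim\|f\|_{L^2}^{1-\theta}\|f\|_{L^\infty}^{\theta},\label{interp}\\
\|f\|_X&\lesssim\||\nabla|^{2\sigma}f\|_{L^2}\lesssim\|f\|_{H^2},\label{sobolev}\\
\|U(t)g\|_X&\lesssim|t|^{-\sigma}\|g\|_{X^*},\qquad t\neq0.\label{disp}
\end{align}
\end{lemma}

\begin{proof}
Let $r=\frac{dp}{d-b}$, so that $\theta=1-\frac2r$. If $f^*$ is the decreasing rearrangement of $f$, the Hardy--Littlewood inequality gives
\[
P(f)\lesssim\int_0^\infty s^{-b/d}f^*(s)^p\,ds\simeq\|f\|_{L^{r,p}}^p .
\]
Thus $L^{r,p}\subset X$ and, by duality, $X^*\subset L^{r',p'}\subset L^{r',p}$. These Lorentz spaces are real interpolation spaces \cite[Chapter 5]{BeL}:
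\[
L^{r,p}=(L^2,L^\infty)_{\theta,p},\qquad L^{r',p}=(L^2,L^1)_{\theta,p}.
\]
The first identity gives \eqref{interp}. Interpolating \eqref{BKS} with the unitarity of $U(t)$ gives \eqref{disp}. Finally, $2\sigma=\frac d2-\frac dr$, so \eqref{sobolev} follows from the Sobolev embedding $\dot H^{2\sigma}\subset L^{r,2}$ \cite{ONeil} and $L^{r,2}\subset L^{r,p}$.
\end{proof}

\subsection{Strichartz and frequency-localized estimates}

\begin{lemma}[\bf Strichartz estimates]\label{lem-str}
Let $I$ be an interval with left endpoint $T\in\R$, and let $Dg(t):=\int_T^tU(t-s)g(s)\,ds$. With constants independent of $I$,
\begin{gather}
\|Dg\|_{L^q(I,X)}\lesssim\|g\|_{L^{q'}(I,X^*)},\qquad
\|Dg\|_{L^k(I,X)}\lesssim\|g\|_{L^{k/(\alpha+1)}(I,X^*)},\label{str-inh}\\
\Big\|\int_IU(-s)g(s)\,ds\Big\|_{L^2}\lesssim\|g\|_{L^{q'}(I,X^*)},\qquad
\|U(t)f\|_{L^q(\R,X)}\lesssim\|f\|_{L^2}.\label{str-hom}
\end{gather}
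\end{lemma}

\begin{proof}
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-\sigma}$ maps $L^{c}(\R)$ to $L^{e}(\R)$ whenever $1<c<e<\infty$ and $\frac1c=\frac1e+1-\sigma$. By \eqref{expo} and $\frac1k<\frac1q<\sigma$, we may take $(c,e)=(q',q)$ or $(\frac k{\alpha+1},k)$. Hence \eqref{disp} gives \eqref{str-inh}. It also gives
\[
\Big\|\int_IU(-s)g(s)\,ds\Big\|_{L^2}^2\lesssim\int_I\int_I|t-s|^{-\sigma}\|g(s)\|_{X^*}\|g(t)\|_{X^*}\,ds\,dt\lesssim\|g\|_{L^{q'}(I,X^*)}^2 .
\]
This is the first estimate in \eqref{str-hom}, and the second is its dual.
\end{proof}

Let $\psi\in C_0^\infty(\R^d\setminus\{0\})$, and let $\Pi$ be the Fourier multiplier with symbol $\psi$. Then $\Pi U(t)f=\kappa_t*f$, where
\[
\kappa_t(x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-ta(\xi))}\psi(\xi)\,d\xi,\qquad a(\xi):=|\xi|^4+\mu|\xi|^2.
\]
The Hessian of $a$ is positive definite at every $\xi\neq0$. Plancherel's theorem and stationary phase \cite[Chapter VIII, Theorem 1]{Stein} therefore yield
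\begin{equation}\label{kernel}
\|\kappa_t\|_{L^2}\leq C_\psi,\qquad\|\kappa_t\|_{L^\infty}\leq C_\psi(1+|t|)^{-d/2}.
\end{equation}

\section{Nonlinear estimates}\label{S3}

Write $F(f):=|x|^{-b}|f|^\alpha f$. By the definition of the norms and H\"older's inequality,
\begin{equation}\label{lip}
\|F(f)\|_{X^*}=\|f\|_X^{\alpha+1},\qquad
\|F(f)-F(g)\|_{X^*}\lesssim\big(\|f\|_X^\alpha+\|g\|_X^\alpha\big)\|f-g\|_X.
\end{equation}
A solution $u$ is continuous with values in $X$, by \eqref{sobolev}, and satisfies Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=U(t-T)u(T)+i\int_T^tU(t-s)F(u(s))\,ds.
\end{equation}

The next lemma is the only place where $d\geq2$ is needed.

\begin{lemma}[\bf Decay of the localized nonlinearity]\label{lem-decay}
Let $d\geq2$ and $\|f\|_{H^2}\leq A$. Then
\[
\|\Pi U(t)F(f)\|_{L^\infty}\leq C_{\psi,A}\,\frac{P(f)^{1/2}}{1+|t|},\qquad t\in\R.
\]
\end{lemma}

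\begin{proof}
We have to bound $\int|F(f)||g|\,dx$, where $g$ is any translate of $\kappa_t(-\,\cdot)$.

If $\alpha\leq2$, then $2\sigma>\frac4p\geq1$. By \eqref{interp} and \eqref{kernel}, $\|g\|_X\lesssim(1+|t|)^{-2\sigma}\leq(1+|t|)^{-1}$. On the other hand, $\|F(f)\|_{X^*}=\|f\|_X^{\alpha/2}P(f)^{1/2}\lesssim P(f)^{1/2}$.

If $\alpha>2$, we use $\|g\|_{L^\infty}\lesssim(1+|t|)^{-1}$ and
\[
\|F(f)\|_{L^1}\leq P(f)^{1/2}\Big(\int|x|^{-b}|f|^\alpha dx\Big)^{1/2}.
\]
The last integral is bounded in terms of $A$, because $b<d$ and
\[
|x|^{-b}|f|^\alpha\leq|x|^{-b}|f|^p+|x|^{-b}\mathbf 1_{\{|x|\leq1\}}+|f|^2.\qedhere
\]
\end{proof}

\begin{lemma}[\bf Scattering condition]\label{lem-scat}
Let $u$ be a solution of \eqref{IBNLS} on $[0,\infty)$ which is bounded in $H^2$ and satisfies
\begin{equation}\label{criterion}
\inf_{T\geq0}\ \sup_{t\geq T}\|U(t-T)u(T)\|_X=0.
\end{equation}
Then $\int_0^\infty P(u)\,dt<\infty$, and $U(-t)u(t)$ converges in $H^2$ as $t\to+\infty$.
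\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{A small space-time norm.} Let $\delta>0$ be small. By \eqref{str-hom}, the norm of $U(t-T)u(T)$ in $L^q(\R,X)$ is bounded uniformly in $T$. Since $k>q$, interpolation with \eqref{criterion} provides a time $T$ such that
\[
\|U(t-T)u(T)\|_{L^k([T,\infty),X)}\leq\delta.
\]
The function $y(\tau):=\|u\|_{L^k([T,\tau],X)}$ is continuous and vanishes at $T$. By \eqref{duhamel}, \eqref{str-inh}, and \eqref{lip}, it obeys $y\leq\delta+Cy^{\alpha+1}$. Hence $\|u\|_{L^k([T,\infty),X)}\leq2\delta$ if $\delta$ is small.

{\bf Step 2.} \emph{Scattering in $L^2$.} Let $v$ be either $0$ or $u(\cdot+h)$ with $0<h\leq1$. In both cases $v$ solves the equation and $\|v\|_{L^k([T,\infty),X)}\leq2\delta$. For $I=[T,\tau]$, the quantity $Z:=\|F(u)-F(v)\|_{L^{q'}(I,X^*)}$ is finite. By \eqref{lip}, \eqref{expo}, and Lemma \ref{lem-str},
\[
Z\leq C\delta^\alpha\|u-v\|_{L^q(I,X)}\leq C'\delta^\alpha\big(\|u(T)-v(T)\|_{L^2}+Z\big).
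\]
Fix $\delta$ so small that $Z$ can be absorbed. Applying Lemma \ref{lem-str} again and letting $\tau\to\infty$, we obtain on $[T,\infty)$, uniformly in $h$,
\begin{equation}\label{difference}
\|F(u)-F(v)\|_{L^{q'}X^*}+\|u-v\|_{L^qX}+\|u-v\|_{L^\infty L^2}\lesssim\|u(T)-v(T)\|_{L^2}.
\end{equation}

Take $v=0$. Then $u\in L^qX\cap L^\infty X\subset L^pX$, that is, $\int_0^\infty P(u)\,dt<\infty$. Also $F(u)\in L^{q'}X^*$. By \eqref{duhamel} and \eqref{str-hom}, $w(t):=U(-t)u(t)$ converges in $L^2$ to some $u_+$. As $w$ is bounded in $H^2$, we have $u_+\in H^2$.

{\bf Step 3.} \emph{From $L^2$ to $H^2$.} For $\lambda\geq0$,
\[
1+\int_0^1|e^{-ih\lambda}-1|^2\frac{dh}{h^2}=1+\lambda\int_0^\lambda|e^{-is}-1|^2\frac{ds}{s^2}\simeq1+\lambda.
\]
Taking $\lambda=a(\xi)$ and using Plancherel's theorem, we get
\begin{equation}\label{norm}
\|f\|_{H^2}^2\simeq\|f\|_{L^2}^2+\int_0^1\|(U(h)-1)f\|_{L^2}^2\frac{dh}{h^2}.
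\end{equation}
Since $F(u)$ is bounded in $X^*$, \eqref{duhamel} and \eqref{str-hom} show that
\[
\|u(t+h)-U(h)u(t)\|_{L^2}\lesssim h^{1/q'},\qquad t\geq0,\quad 0<h\leq1.
\]
We use this at the times $t$ and $T$, together with \eqref{difference} for $v=u(\cdot+h)$. For all $t\geq T$,
\begin{align*}
\|(U(h)-1)w(t)\|_{L^2}&\lesssim\|u(t+h)-u(t)\|_{L^2}+h^{1/q'}\\
&\lesssim\|u(T+h)-u(T)\|_{L^2}+h^{1/q'}\\
&\lesssim\|(U(h)-1)u(T)\|_{L^2}+h^{1/q'}=:\Lambda(h).
\end{align*}
The same bound holds for the $L^2$-limit $u_+$. Moreover $\int_0^1\Lambda(h)^2h^{-2}dh<\infty$, by \eqref{norm} for $u(T)$ and because $q'<2$.

Now apply \eqref{norm} to $f=w(t)-u_+$. The integrand is at most $C\Lambda(h)^2h^{-2}$, and by Step 2 it tends to zero for each $h$ as $t\to\infty$. Dominated convergence gives $w(t)\to u_+$ in $H^2$.
\end{proof}

\section{Variational analysis}\label{S4}

From now on we write $S$, $G$, $m$ for $S_{\mu,\omega}$, $G_\mu$, $m_{\mu,\omega}$. We have $G=K-2\sigma P$, where
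\[
K(f):=2\|\Delta f\|_{L^2}^2+\mu\|\nabla f\|_{L^2}^2=\int\big(2|\nabla^2f|^2+\mu|\nabla f|^2\big)dx .
\]
Define
\[
L(f):=S(f)-\frac{G(f)}{2\sigma p}
=\Big(\frac12-\frac1{\sigma p}\Big)\|\Delta f\|_{L^2}^2+\mu\Big(\frac12-\frac1{2\sigma p}\Big)\|\nabla f\|_{L^2}^2+\frac\omega2\|f\|_{L^2}^2 .
\]
Because $\sigma p>2$, the quantity $L^{1/2}$ is an equivalent norm on $H^2$.

\begin{proposition}[\bf Coercivity]\label{prop-coer}
We have $0<m<\infty$, and for every $f\in H^2$,
\begin{equation}\label{coer}
2\sigma P(f)\leq\Big(\frac{L(f)}{m}\Big)^{\alpha/2}K(f).
\end{equation}
\end{proposition}

\begin{proof}
If $f\neq0$ and $G(f)=0$, then \eqref{sobolev} and $\sigma p>2$ give
\[
\|\Delta f\|_{L^2}^2\leq\sigma P(f)\lesssim\|\Delta f\|_{L^2}^{\sigma p}\|f\|_{L^2}^{(1-\sigma)p}\lesssim\|\Delta f\|_{L^2}^2\|f\|_{H^2}^\alpha .
\]
Hence $S(f)=L(f)\gtrsim1$, and $m>0$.

For arbitrary $f\neq0$, define $\lambda>0$ by $2\sigma P(f)=\lambda^{-\alpha}K(f)$. Then $G(\lambda f)=0$, so $m\leq S(\lambda f)=L(\lambda f)=\lambda^2L(f)$. This proves $m<\infty$ and \eqref{coer}.
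\end{proof}

\section{Global existence and energy scattering}\label{S5}

We recall the localized virial identity; see \cite[Lemma 2.3]{Dinh}, and also \cite[Lemma 3.1]{BL} for $b=0$ and \cite[Lemma 3.3]{Saanouni} for $\mu=0$. Let $\varphi$ be smooth, real, and radial, with bounded derivatives of all positive orders. For a solution $u$ of \eqref{IBNLS}, the quantity $\Mcal_\varphi(t):=2\ima\int\overline u\,\nabla\varphi\cdot\nabla u\,dx$ satisfies
\begin{equation}\label{virial}
\begin{aligned}
\Mcal_\varphi'(t)={}&\rea\int\big(8\,\partial_{jl}\varphi\,\partial_{jn}\overline u\,\partial_{ln}u+4\mu\,\partial_{jl}\varphi\,\partial_j\overline u\,\partial_lu\big)dx\\
&-\frac1p\int\Big(2\alpha\Delta\varphi+4b\,\frac{x\cdot\nabla\varphi}{|x|^2}\Big)|x|^{-b}|u|^p\,dx\\
&+\rea\int\big((\Delta^3\varphi-\mu\Delta^2\varphi)|u|^2-2\Delta^2\varphi\,|\nabla u|^2-4\,\partial_{jl}\Delta\varphi\,\partial_j\overline u\,\partial_lu\big)dx,
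\end{aligned}
\end{equation}
where repeated indices are summed.

\begin{proof}[Proof of Theorem \ref{theo-gwp}]
{\bf Step 1.} \emph{Global existence.} Since $G(u_0)\geq0$, we have $L(u_0)\leq S(u_0)<m$. At any time at which $L(u(t))\leq m$, \eqref{coer} gives $G(u(t))\geq0$, and therefore $L(u(t))\leq S(u(t))=S(u_0)$. The continuous function $L(u(t))$ thus takes no value in $(S(u_0),m]$. It follows that
\begin{equation}\label{trapped}
L(u(t))\leq S(u_0)<m,\qquad t\in I_{\max}.
\end{equation}
So $u$ is bounded in $H^2$, and $I_{\max}=\R$. As $H^2\subset L^p$, we also have, uniformly in $t$,
\begin{equation}\label{tail}
\int_{|x|\geq R/2}|x|^{-b}|u|^p\,dx\lesssim R^{-b}.
\end{equation}

{\bf Step 2.} \emph{Coercivity on a ball.} Let $\beta:=\min\{2,b\}$ and $R\geq1$, and set
\[
K_R(u):=\int_{|x|\leq R}\big(2|\nabla^2u|^2+\mu|\nabla u|^2\big)dx.
\]
Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=1$ for $|x|\leq\frac12$, and $\chi=0$ for $|x|\geq1$. Each derivative that falls on $\chi_R$ gives a factor $R^{-1}$. By the triangle inequality and the $H^2$-bound,
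\[
L(\chi_Ru)^{1/2}\leq L(u)^{1/2}+CR^{-1},\qquad K(\chi_Ru)^{1/2}\leq K_R(u)^{1/2}+CR^{-1}.
\]
In view of \eqref{trapped}, there are $R_0\geq1$ and $\eta\in(0,1)$ such that $(L(\chi_Ru(t))/m)^{\alpha/2}\leq\eta^2$ for all $R\geq R_0$ and $t\in\R$. Then \eqref{coer} and Young's inequality give
\[
2\sigma P(\chi_Ru)\leq\eta^2K(\chi_Ru)\leq\eta K_R(u)+CR^{-2}.
\]
Together with \eqref{tail}, this shows that
\begin{equation}\label{ball}
K_R(u)\geq2\sigma\eta^{-1}P(u)-CR^{-\beta},\qquad R\geq R_0,\quad t\in\R.
\end{equation}

{\bf Step 3.} \emph{The virial estimate.} Choose a smooth $\vartheta$ on $[0,\infty)$ with $\vartheta(s)=s^2$ on $[0,1]$, $\vartheta''\geq0$ everywhere, and $\vartheta''=0$ on $[2,\infty)$. The function $\varphi(x):=R^2\vartheta(|x|/R)$ is convex and equals $|x|^2$ for $|x|\leq R$. It satisfies $|\nabla^j\varphi|\lesssim R^{2-j}$ for $j\geq1$, and $|\nabla\varphi|\lesssim|x|$. In particular $|\Mcal_\varphi|\lesssim R$.

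Consider the three lines of \eqref{virial}. By convexity, the first is at least $8K_R(u)$. In the second, the coefficient $\frac1p(\cdots)$ is bounded and equals $16\sigma$ for $|x|\leq R$; by \eqref{tail}, this line is $-16\sigma P(u)+O(R^{-b})$. The third is $O(R^{-2})$. Using \eqref{ball}, we find
\[
\Mcal_\varphi'\geq16\sigma(\eta^{-1}-1)P(u)-CR^{-\beta},
\qquad\text{hence}\qquad
\int_IP(u)\,dt\lesssim R+|I|R^{-\beta}
\]
for all $R\geq R_0$. If $|I|\geq1$, the choice $R=R_0|I|^\varrho$ gives \eqref{morawetz}. If $|I|\leq1$, \eqref{morawetz} holds because $P(u)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-scat}]
The function $\overline u(-t)$ is the solution with datum $\overline{u_0}\in\Ac^+_{\mu,\omega}$, so we need only consider positive times. By Lemma \ref{lem-scat}, it is enough to verify \eqref{criterion}. The free waves $v_T(t):=U(t-T)u(T)$ are bounded in $H^2$, uniformly in $t$ and $T$.

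{\bf Step 1.} \emph{Low and high frequencies.} Given $N>1$, choose $\psi\in C_0^\infty(\R^d\setminus\{0\})$ with $0\leq\psi\leq1$ and $\psi=1$ for $N^{-1}\leq|\xi|\leq N$. Apply \eqref{sobolev} to $(1-\Pi)v_T(t)$ and \eqref{interp} to $\Pi v_T(t)$. This gives
\begin{equation}\label{split}
\|v_T(t)\|_X\leq C\big(N^{-2\sigma}+N^{-2(1-\sigma)}\big)+C\|\Pi v_T(t)\|_{L^\infty}^\theta,
\end{equation}
with $C$ independent of $N$, $t$, and $T$.

{\bf Step 2.} \emph{The remaining frequencies.} Keep $N$ fixed. Duhamel's formula reads
\[
v_T(t)=U(t)u_0+i\int_0^TU(t-s)F(u(s))\,ds.
\]
For $t\geq T$ we have $t-s\geq T-s$, so Lemma \ref{lem-decay} yields
\[
\sup_{t\geq T}\|\Pi v_T(t)\|_{L^\infty}\leq\sup_{t\geq T}\|\kappa_t*u_0\|_{L^\infty}+C_NJ(T),\qquad
J(T)=\int_0^T\frac{P(u(s))^{1/2}}{1+T-s}\,ds.
\]
The first term tends to zero as $T\to\infty$, by \eqref{kernel} and the density of $L^1\cap L^2$ in $L^2$. For the second, Fubini's theorem, the Cauchy--Schwarz inequality, and \eqref{morawetz} give
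\[
\frac1\tau\int_0^\tau J(T)\,dT\leq\frac{\log(1+\tau)}{\tau}\int_0^\tau P(u(s))^{1/2}ds\lesssim\tau^{-\frac{1-\varrho}2}\log(1+\tau)\longrightarrow0
\]
as $\tau\to\infty$. Hence $\liminf_{T\to\infty}J(T)=0$. Returning to \eqref{split}, we conclude that
\[
\inf_{T\geq0}\ \sup_{t\geq T}\|v_T(t)\|_X\leq C\big(N^{-2\sigma}+N^{-2(1-\sigma)}\big).
\]
Since $0<\sigma<1$, letting $N\to\infty$ proves \eqref{criterion}.
\end{proof}

\begin{remark}[Defocusing equation]
If the sign of the nonlinearity in \eqref{IBNLS} is reversed, both theorems hold for every $u_0\in H^2$, which extends \cite[Proposition 1.3]{DK}. Indeed, mass and energy bound the $H^2$-norm. The second line of \eqref{virial} changes sign, so $\Mcal_\varphi'\geq16\sigma P(u)-CR^{-\beta}$ with no need for Section \ref{S4}, and \eqref{morawetz} follows. The rest of the proof does not depend on the sign.
\end{remark}

\end{document}
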